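\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathsf d}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Sharp Convergence Rate of Graph Laplacian\\ with kNN Self-tuned Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider $N$ i.i.d.\ samples from a smooth density on a closed $d$-dimensional manifold, and the graph whose kernel bandwidth at each sample is the $k$-nearest neighbor (kNN) distance. The known rates for such graphs are $N^{-2/(d+4)}$ for the Dirichlet form and $N^{-1/(d+4)}$ for the eigenvalues, both with $k$ a power of $N$. We prove that, when $k$ is a large multiple of $\log N$, the Dirichlet form and (for $d\ge2$) the eigenvalues converge at the rate $N^{-2/d}+N^{-1/2}$, up to logarithmic factors. Each is normalized by a scalar that depends on $k$ but not on the manifold or the density, so ratios of eigenvalues need no normalization. The bandwidth is computed from the same samples as the graph, and the unweighted kNN graph is included. Lower bounds show that the exponent is sharp.
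\end{abstract}

\section{Introduction}

Graph Laplacians built from samples on a manifold $\M$ approximate weighted Laplace operators on $\M$, which is the basis of spectral embedding and clustering \cite{CL}. When the sampling density $p$ is uneven, the kernel bandwidth at a sample is often set to its kNN distance \cite{ZP}. Cheng and Wu \cite{CW} proved that the Dirichlet form of this \emph{self-tuned} graph converges at the rate $N^{-2/(d+4)}$, with $k\sim N^{4/(d+4)}$ and a bandwidth estimated from a second, independent dataset. They left open the use of a single dataset and the convergence of the spectrum.

In that analysis $k$ is large because the relative error $k^{-1/2}$ of the kNN distance enters the final bound. We do not require this error to be small at a polynomial rate. The kNN construction commutes with dilations, so at its own scale the graph has nearly the same law at every point of $\M$. The noise therefore multiplies the limit by one constant, and the first-order effect of a varying density cancels under reflection. Our results are as follows.

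\begin{itemize}
\item The Dirichlet form converges with error $N^{-2/d}+N^{-1/2}$, up to logarithms, when $k\sim\log N$. For smooth kernels the error is $(k/N)^{2/d}+N^{-1/2}$ over essentially the whole range of $k$ (Theorem \ref{thm:form}).
\item For $d\ge2$ and $k\sim\log N$, the eigenvalues converge with the same error $N^{-2/d}+N^{-1/2}$, and the eigenvectors with error $N^{-1/d}$ (Theorem \ref{thm:eig}, the main result).
\item Neither term of the eigenvalue bound can be improved by a power of $N$ (Proposition \ref{prop:sharp}).
\end{itemize}

\begin{table}[h]
\centering\small
\caption{Convergence rates, up to logarithmic factors.}
\begin{tabular}{l|l|l}
\hline
 & Earlier work & This paper\\ \hline
Dirichlet form, kNN bandwidth & $N^{-2/(d+4)}$ \cite{CW} & $N^{-\min(2/d,\,1/2)}$\\
Eigenvalues, kNN bandwidth & $N^{-1/(d+4)}$ \cite{CGT} & $N^{-\min(2/d,\,1/2)}$\\
Eigenvalues, fixed bandwidth & $N^{-2/(d+4)}$ \cite{GLV} & \\
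Eigenvectors, kNN bandwidth & $N^{-1/(d+4)}$ \cite{CGT} & $N^{-1/d}$\\ \hline
\end{tabular}
\end{table}

\noindent{\bf Notations.}
The \emph{graph type} consists of $d$ and the choices of $\alpha$, $w_{ij}$, $m_i$ in Section \ref{sec:construction}. We always take $N$ large. Multiplicative constants $C,c$ and the threshold for $N$ may depend on $\M$, $p$ and the test functions. Constants in exponents depend only on the graph type, and $C_d$ depends only on $d$. We write $A\lesssim A'$, or $A=O_*(A')$, if $|A|\le k^CA'$. A quantity is \emph{negligible} if it is $O(N^Ce^{-ck})$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Balls are denoted by $\B(x,t)$, and $v_d$ is the volume of the unit ball in $\R^d$.

\subsection{Summary of the Construction}\label{sec:construction}

Let $\hat R_i$ be the distance from $x_i$ to its $k$-th nearest neighbor among the other samples. Set $h=(k/N)^{1/d}$ and $\hat\rho_i=\hat R_i/h$. For $\alpha\in\R$, let $W_{ii}=0$ and $W_{ij}=w_{ij}(\hat\rho_i\hat\rho_j)^{-\alpha}$, with one of the following weights.
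\begin{itemize}
\item[(K1)] $w_{ij}=k_0\big(\|x_i-x_j\|^2/(\hat R_i\hat R_j)\big)$, where $k_0\ge0$ is Lipschitz, decays exponentially, and $k_0(0)>0$.
\item[(K2)] $w_{ij}={\bf 1}\{\|x_i-x_j\|\le\max(\hat R_i,\hat R_j)\}$, or the same with $\min$.
\end{itemize}
Case (K1) is the affinity of \cite[Algorithm 1]{CW}, with the parameter $\sigma_0$ there absorbed into $k_0$. Define
\[
E_N(u)=\frac1{2Nkh^2}\sum_{i,j}W_{ij}|u_i-u_j|^2,\qquad
(L_Nu)_i=\frac1{kh^2m_i}\sum_jW_{ij}(u_i-u_j).
\]
With $D_{ii}=\sum_jW_{ij}$, the mass $m_i$ is $1$, $D_{ii}/k$ or $\hat\rho_i^2D_{ii}/k$. These give the un-normalized, the random-walk and the modified random-walk Laplacian. A dilation of the data by $t$ multiplies $m_i$ by $t^\beta$, where $\beta=0$, $-2\alpha$ or $2-2\alpha$ respectively. The matrix $L_N$ is self-adjoint for $\|u\|_N^2=N^{-1}\sum m_i|u_i|^2$, with eigenvalues $0=\lambda_{N,1}\le\lambda_{N,2}\le\cdots$. The limiting operator is
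\[
\mathcal Lf=-q^{-1}\dv(p_\alpha\nabla f),\qquad p_\alpha=p^{1+2(\alpha-1)/d},\qquad q=p^{1-\beta/d},
\]
with eigenvalues $0=\lambda_1<\lambda_2\le\cdots$. For $\alpha=1$ and $m_i=1$ it is $-\Delta_p=-p^{-1}\dv(p\nabla\cdot)$.

\subsection{Related Works}

Cheng, Tan and Wu \cite{CTW} improved the point-wise rate of \cite{CW} to $N^{-2/(d+6)}$ for differentiable affinities. They expected the rate $N^{-2/(d+4)}$ for the eigenvalues. Calder and Garc\'ia Trillos \cite{CGT} proved the spectral rate $N^{-1/(d+4)}$ for kNN graphs.

For a fixed bandwidth, Garc\'ia Trillos, Li and Venkatraman \cite{GLV} obtained $N^{-2/(d+4)}$. Their matching lower bound concerns $C^2$ densities and includes the $H^1$ error of the eigenfunction, so it does not conflict with our results. The central limit theorems of \cite{LGLS,BP} identify fluctuations of size $N^{-1/2}$, in regimes where the available bias bounds are larger. When $\M$ is known, the rate $N^{-1/2}$ is attainable by other estimators \cite{CD}.

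The closest work in spirit is by Armstrong and Venkatraman \cite{AV}. They treat a homogeneous Poisson cloud in a Euclidean domain, down to the percolation threshold. They prove first-order convergence, which corresponds to $N^{-1/d}$, to an operator with a homogenized constant. They also point to numerical evidence in \cite{CGT} for second-order convergence on the sphere, and expect that higher-order correctors can explain it. We prove a second-order bias bound for kNN graphs on any closed manifold with non-constant density, by a different method.

The expansion over irreducible chains in Section \ref{sec:avg} is Bourgain's \cite{Bo}; see also \cite{KL}. Concentration through resampling one cell is standard in stochastic homogenization \cite{GO}, and piecewise constant extensions of graph functions appear in \cite{BIK}. The sign in Proposition \ref{prop:sharp}(i) is analogous to that of the Burnett coefficient in periodic media \cite{COV}.

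\section{Local Analysis of the kNN Affinity}

\begin{assumption}\label{as}
$\M$ is a smooth, compact, connected $d$-dimensional submanifold of a Euclidean space, without boundary. The samples are i.i.d.\ with a smooth density $p>0$.
\end{assumption}

Throughout, $C_0\log N\le k\le N^{c_0}$, with $C_0$ large and $c_0$ small depending on the graph type. The only exception is Theorem \ref{thm:form}(ii). Thus $k^Ch\to0$ for each exponent $C$ that occurs.

\subsection{Regular Configurations}

In all proofs the samples form a Poisson process of intensity $Np$. This process has exactly $N$ points with probability at least $cN^{-1/2}$. An event that holds w.o.p.\ therefore has probability at least $1-N^{-10}$ for the i.i.d.\ sample.

Let $\bar\rho=p^{-1/d}$, and fix small $\epsilon_0,t_0>0$. A configuration is \emph{regular} in a set if each ball $\B(x,t)$ inside it with $\epsilon_0h\bar\rho(x)\le t\le t_0$ contains $Np(x)t^d$ samples, up to a factor $C_d$. The \emph{cells} are the Voronoi regions of a maximal $\epsilon_0h/10$-separated set for the metric $p^{2/d}g$, where $g$ is the metric of $\M$. By Chernoff's bound, w.o.p.\ each cell contains its expected number of samples up to a factor $2$. This \emph{cell event} implies regularity, and the cells remain independent when we condition on it.

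On a regular configuration $\hat\rho_i\asymp\bar\rho(x_i)$. If $\epsilon_0$ is small in terms of the graph type, it follows that
\begin{equation}\label{eq:reg}
w_{ij}\ge c\ \text{ when }\|x_i-x_j\|\le C_d\,\epsilon_0h\bar\rho(x_i),\qquad m_i\asymp1,\qquad
\sum_jW_{ij}\big(1+h^{-2}\|x_i-x_j\|^2\big)\le Ck.
\end{equation}
Where $p\approx1$, these constants depend only on the graph type. In case (K1) we replace $k_0$ by $(k_0-e^{-k})_+$, except in Theorem \ref{thm:form}(ii). The change is negligible, and all edges then have length at most $C\sqrt k\,h$.

The \emph{flat model} is a Poisson process of constant intensity $Np_0$ in $\R^d$, where $p_0=1$ unless stated otherwise. In units of $h$ its law depends only on $k$ and $p_0$. With finitely many points added, $\hat\rho_i^{\pm1}$ has bounded moments of each fixed order and $\hat\rho_i$ has an exponential tail. So each moment of $W_{ij}$ decays exponentially in $|x_i-x_j|/h$. By Mecke's formula \cite{LP}, $m_i$ and $h^{-2}\sum_jW_{ij}|x_i-x_j|^2$ have second moments $O_*(1)$. Irregular configurations thus contribute negligibly to their means.

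\subsection{Comparison with the Flat Model}

Fix $x\in\M$ and use normal coordinates $u$ at $x$, so that $dV=J(u)du$. For $s\in[-1,1]$, let $\mathbb P_s$ be the law of the Poisson process with intensity $N(pJ)(su)$. Then $\mathbb P_1$ is the true law, $\mathbb P_0$ is the flat model with $p_0=p(x)$, and $u\mapsto-u$ maps $\mathbb P_s$ to $\mathbb P_{-s}$.

\begin{lemma}\label{lem:flat}
Let $\varrho\le 2t_0$.

(i) If a bounded variable $Z$ depends only on the samples in $\mathcal U\subset\B(0,\varrho)$, then
\[
|\partial_s^i\,\E_sZ|\le C\varrho^i(1+N|\mathcal U|)^{i/2}(\E_sZ^2)^{1/2},\qquad i=1,2.
\]

(ii) In $\B(0,\varrho)$, ambient and coordinate distances agree up to a factor $1+O(\varrho^2)$. Fix a ball of radius $O_*(h)$ inside $\B(0,\varrho)$ and two points in it. Outside an event of probability $O_*(\varrho^2)$, both distances give the same result in every comparison of $|z_1-z_2|$ with $|z_1-z_3|$. Here $z_1,z_2$ are samples in the ball or the fixed points, and $z_3$ is a further sample in the ball.
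\end{lemma}

All discontinuities of our constructions come from such comparisons. Hence, on regular configurations and outside the event in (ii), the change of distance moves $W_{ij}$, $m_i$ and the quantities in \eqref{eq:walk} below by $O_*(\varrho^2)$ times their natural size.

\subsection{A Local Limit Theorem}

From now on, divide the masses by their mean $\bar m$ at a typical point of the flat model. This only rescales $L_N$. Let $R_i'$ be the distance from $x_i$ to its $B$-th nearest neighbor, where $B$ is a power of $k$. Define
\begin{equation}\label{eq:walk}
\begin{gathered}
\Theta(x)=\sum_i\frac{m_i{\bf 1}\{\|x-x_i\|\le R_i'\}}{v_dNR_i'^d},\qquad
U_i=\Big(\frac{v_dNR_i'^d}B\Big)^{(2\alpha+\beta)/d},\qquad \nu_i=\frac{m_i}{NU_i},\\
P_{ij}=\frac{W_{ij}U_i}{k^2m_i}\ \ (j\ne i),\qquad P_{ii}=1-\sum_{j\ne i}P_{ij},\qquad p_n(i,j)=\frac{(P^n)_{ij}}{\nu_j}.
\end{gathered}
\end{equation}
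On regular configurations $P$ is a lazy Markov matrix, reversible for $(\nu_i)$. The factor $U_i$ makes it invariant under dilations. Put $\nu=p^{1+2\alpha/d}$ and $U=q/\nu$.

\begin{proposition}\label{prop:llt}
Let $d\ge2$ and $b>0$. There are integers $B,n\lesssim1$ and a number $\kappa\in[k^{-C_d},k^2]$, depending only on $b$, $k$ and the graph type, with the following property. Set $\ell^2=\kappa nh^2$ and $\ell_*=k^2\sqrt n\,h$. Then w.o.p., for all $x,i,j$, each of
\[
\frac{R_i'}\ell,\quad \Big|\frac{\Theta(x)}{q(x)}-1\Big|,\quad\Big|\frac{U_i}{U(x_i)}-1\Big|,\quad
\Big|\frac{\ell^d\nu(x_i)}{p(x_i)}\,p_n(i,j)-(4\pi)^{-d/2}e^{-p(x_i)^{2/d}\|x_i-x_j\|^2/4\ell^2}\Big|
\]
is at most $k^{-b}$. On regular configurations $p_n(i,j)$ is negligible when $\|x_i-x_j\|\ge c\ell_*$. The exponent $C_d$ does not depend on $b$.
\end{proposition}

The proof is in Appendix \ref{app}. The accuracy here is only logarithmic when $k\sim\log N$, but it is enough to start a convergent expansion.

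\section{Analysis of Graph Laplacian}

\subsection{Convergence of the Graph Dirichlet Form}

Add a point $x_0=0$ to the flat model, and let $b_k=(2dkh^2)^{-1}\E\sum_jW_{0j}|x_j|^2$. This number depends only on $k$ and the graph type, and $b_k\asymp1$. Write $\mathcal E(f)=\int_\M p_\alpha|\nabla f|^2dV$.

\begin{theorem}\label{thm:form}
Under Assumption \ref{as}, let $d\ge1$ and $f\in C^\infty(\M)$. There are $C_0,C_1,c_0>0$, depending only on the graph type, such that for large $N$ the following hold with probability at least $1-N^{-10}$.

(i) If $C_0\log N\le k\le N^{c_0}$, then $|E_N(f)/b_k-\mathcal E(f)|\le k^{C_1}(N^{-2/d}+N^{-1/2})$.

(ii) In case (K1), suppose also that $k_0\in C^2$ and that $k_0',k_0''$ decay exponentially. If $C_0\log N\le k\le N/(\log N)^{C_1}$, then
\[
|E_N(f)/b_k-\mathcal E(f)|\le(\log N)^{C_1}\big((k/N)^{2/d}+N^{-1/2}\big).
\]
Moreover $|b_k-b_\infty|\le(\log N)^{C_1}/k$, where $b_\infty=\frac{v_d^{2\alpha/d}}{2d}\int_{\R^d}k_0(v_d^{2/d}|u|^2)|u|^2du$.
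\end{theorem}

\begin{remark}
The constant $b_\infty$ corresponds to the normalization in \cite{CW}. Even with that normalization, (ii) gives the improved rate $N^{-2/(d+2)}+N^{-1/2}$ at $k\sim N^{2/(d+2)}$.
\end{remark}

\subsection{Convergence of Eigenvalues and Eigenvectors}

\begin{theorem}\label{thm:eig}
Under Assumption \ref{as}, let $d\ge2$. There are $C_0,C_1,c_0>0$ and a sequence $c_k>0$, all depending only on the graph type, with the following property. Fix $l$, and let $C_0\log N\le k\le N^{c_0}$. For large $N$, with probability at least $1-N^{-10}$,
\[
|\lambda_{N,l}/c_k-\lambda_l|\le k^{C_1}\big(N^{-2/d}+N^{-1/2}\big).
\]
On the same event, let $f$ be a normalized eigenfunction of $\mathcal L$ for $\lambda_l$. Then there is a vector $u$, in the span of the eigenvectors of $L_N$ with indices $\{j:\lambda_j=\lambda_l\}$, such that $\|u-(f(x_i))_i\|_N\le k^{C_1}N^{-1/d}$.
\end{theorem}

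\begin{remark}
The constant $c_k$ is an effective diffusivity, for which we have no closed formula. Since it does not depend on $(\M,p)$, it can be calibrated by simulation on a round sphere. The ratios $\lambda_{N,l}/\lambda_{N,2}$ converge at the stated rate and require neither $c_k$ nor $d$.
\end{remark}

\subsection{Sharpness of the Rate}

\begin{proposition}\label{prop:sharp}
Let $\M$ be the product of a unit circle, with angle $\theta$, and $d-1$ circles of radius $1/3$.

(i) Let $d\ge3$, $p$ constant, and $k$ as in Theorem \ref{thm:eig}. Then $\lambda_4/\lambda_3=4$, but for large $N$, with probability at least $1-N^{-10}$,
\[
\lambda_{N,4}/\lambda_{N,3}\le4-c\,(k/N)^{2/d}.
\]

(ii) For $\mathcal L=-\Delta_p$, no estimator of $\lambda_3/\lambda_2$ has error $o(N^{-1/2})$ in probability uniformly over the densities $p_t\propto1+t\cos2\theta$, $|t|\le1/2$.
\end{proposition}

Thus for $d\le4$ the exponent $1/2$ is optimal among all estimators. For $d>4$ the exponent $2/d$ is optimal for these graphs, under any scalar normalization.

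\section{Proofs}

\subsection{Proofs of Lemma \ref{lem:flat} and Theorem \ref{thm:form}}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Let $I_s(u)=N(pJ)(su)$. The log-likelihood on $\mathcal U$ is $\sum_j\log I_s(u_j)-\int_{\mathcal U}I_s$, up to a term independent of $s$. Its first $s$-derivative is a compensated Poisson sum with terms $O(\varrho)$, so its $L^4$ norm is at most $C\varrho(1+N|\mathcal U|)^{1/2}$. Its second derivative has $L^2$ norm at most $C\varrho^2(1+N|\mathcal U|)$. Now (i) follows by differentiating under the expectation and using Cauchy--Schwarz.

In normal coordinates the metric is $I+O(|u|^2)$, and a geodesic of length $t$ has chord $t(1+O(t^2))$. This gives the first claim of (ii). A comparison can change only if $z_3$ lies in a shell around $z_1$ of relative width $O(\varrho^2)$. By Mecke's formula the expected number of such triples is $O_*(\varrho^2)$.
\end{proof}

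\begin{proof}[Proof of Theorem \ref{thm:form}]
(i) Condition on the cell event. Resampling one cell changes $E_N(f)$ by $O_*(1/N)$, and there are $O(N)$ cells. By McDiarmid's inequality, $E_N(f)$ is w.o.p.\ within $O_*(N^{-1/2})$ of its mean. By Mecke's formula and Lemma \ref{lem:flat}(ii), this mean is $\int p(x)\,\E_1Z^1\,dV(x)+O_*(h^2)$, where
\[
Z^s=\frac1{2kh^2}\sum_jW_{0j}\Big(\frac{f(su_j)-f(0)}s\Big)^2 .
\]
Here $W$ is computed from coordinate distances at $x$, with the origin added. We set $Z^s=0$ unless the configuration is regular in $\B(0,kh)$ for the constant density $p(x)$. Then $\partial_s^iZ^s\lesssim h^i$ for $i\le2$, and Lemma \ref{lem:flat}(i) gives $\partial_s^2(\E_sZ^s)\lesssim h^2$. By reflection, $\E_sZ^s$ is even in $s$. Hence $\E_1Z^1=\E_0Z^0+O_*(h^2)$. By dilation and isotropy, $p(x)\E_0Z^0=b_kp_\alpha(x)|\nabla f(x)|^2$ up to a negligible error.

(ii) We repeat the argument, now allowing only powers of $\Lambda=\log N$ to be lost. Only edges shorter than $\Lambda h$ matter, and the change of distance costs $O(\Lambda^Ch^2)$ since $k_0$ is Lipschitz.

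For the mean, use Mecke's formula with two added points $0$ and $u$. The weight $W_{0u}=\Phi(t)$ is a $C^2$ function of $t=(\log\hat\rho(0),\log\hat\rho(u))$. Let $t'$ be the same pair computed without the added points, and let $\bar t$ have both entries $-\frac1d\log(v_dp(x))$. On regular configurations,
\[
\Phi(t)=\Phi(\bar t)+\nabla\Phi(\bar t)\cdot(t'-\bar t)+Z,\qquad|Z|\le\Lambda^C\big(|t'-\bar t|^2+|t-t'|\big).
\]
The intensity of the ball reaching the $j$-th neighbor is a Gamma$(j)$ variable, and an added point shifts the rank by at most one. Hence $(\E_sZ^2)^{1/2}\le\Lambda^C(k^{-1}+h^2)$. The same description and the implicit function theorem give $|\partial_s^i\E_st'|\le\Lambda^Ch^i$ for $i=1,2$, and $\E_0t'=\bar t+O(1/k)$.

If $kh^2\ge1$, we discard $Z$ at a cost $\Lambda^Ch^2$. Otherwise Lemma \ref{lem:flat}(i) gives $|\partial_s^i\E_sZ|\le\Lambda^Ch^ik^{i/2-1}\le\Lambda^Ch^i$. In both cases, evenness in $s$ shows that the mean is $b_k\mathcal E(f)+O(\Lambda^Ch^2)$. The expansion at $s=0$ gives the bound on $b_k-b_\infty$.

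For the fluctuation, call a regular configuration good if, at each sample and for $|j|\le k/2$, the distances to the $k$-th and $(k+j)$-th neighbors differ by at most $C(|j|+\Lambda)h/k$. Chernoff's bound on shells shows that this fails with probability at most $N^{-30}$. Suppose two good configurations differ by $j$ insertions and deletions, $j_i$ of which lie within $Ch$ of a common sample $x_i$. Then $\hat\rho_i$ changes by at most $C\Lambda j_i/k$, and $\sum_ij_i\le Ckj$. So $E_N(f)$ changes by at most $\Lambda^Cj/N$. Extend $E_N(f)$ from the good set to a bounded function with the same Lipschitz constant. McDiarmid's inequality given the number of samples, and the concentration of that number, bound the fluctuation by $\Lambda^CN^{-1/2}$.
\end{proof}

\subsection{Reduction to a Small Perturbation of the Heat Semigroup}

From here on $d\ge2$. Let $\mathcal H=\nu^{-1}(-\dv(p_\alpha\nabla\cdot)+q)$. This is a positive operator of Laplace type for the metric $p^{2/d}g$, whose distance we call $\tilde d$. Its heat kernel $H_\tau$ with respect to $\nu\,dV$ decays exponentially in $C^2$ as $\tau\to\infty$. For $\tau\le1$, the heat kernel expansion \cite[Ch.~2]{BGV} gives
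\[
\|H_\tau-\tilde H_\tau\|_{C^2}\le C\tau^2,\qquad \tilde H_\tau(x,x')=\tau^{-d/2}e^{-\tilde d(x,x')^2/4\tau}A(\tau,x,x').
\]
Here $A$ is smooth up to $\tau=0$ and supported near the diagonal, and $A(0,x,x)=(4\pi)^{-d/2}p(x)/\nu(x)$.

Let $\Omega=\M\times[0,1]$, with points $\xi=(x,\zeta)$ and measure $dVd\zeta$. We call $\zeta$ the label, and let $\mathsf A$ denote averaging over it. On $L^2(\Omega)$ define
\[
\A_0=\ell^{-2}\nu\,(I-e^{-\ell^2\mathcal H}\mathsf A),\qquad G=\A_0^{-1}=\ell^2\nu^{-1}+\Gamma,\qquad\Gamma(\xi,\xi')=\ell^2\sum_{a\ge1}H_{a\ell^2}(x,x'),
\]
and write $\|F\|_G^2=\langle F,GF\rangle$.

An \emph{edge} $e\in\mathsf E$ is either a point $\xi$ or a pair $(\xi,\xi')$ with $\|x-x'\|\le\ell_*$. The measure $de$ is $d\xi$ on points and $\ell^{-d}d\xi\,d\xi'$ on pairs. Set
\[
\dd F(\xi)=F(\xi),\qquad\dd F(\xi,\xi')=\big(F(\xi')-F(\xi)\big)/\ell,\qquad K=\dd G\dd^*.
\]
The part $\ell^2\dd\nu^{-1}\dd^*$ of the kernel $K(e,de')$ has at most four terms. Each identifies an endpoint of $e$ with one of $e'$ and integrates over the other endpoint of $e'$, if there is one. Let $K_{\rm loc}$ be the sum of these terms with all coefficients replaced by $1$. Let $|e-e'|$ be the distance between first endpoints. The expansion of $H_\tau$ gives
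\begin{equation}\label{eq:Gam}
|\nabla^2\Gamma|\le C(\ell+\|x-x'\|)^{-d},\qquad|\Gamma|+|\nabla\Gamma|\le C(\ell+\|x-x'\|)^{1-d},\qquad|\Gamma|\lesssim h^{2-d}.
\end{equation}
Since $\ell_*/\ell\le k^{C_d}$, we obtain
\[
|K|\le\bar K:=k^{C_d}\big(K_{\rm loc}+(\ell+|e-e'|)^{-d}de'\big).
\]
The kernel $\bar K$ is symmetric, and its mass within distance $e^k\ell$ is at most $k^{C_d}$. By Schur's test, $K$ has norm at most $k^{C_d}$ on $L^1$, $L^2$ and $L^\infty$. None of these exponents depends on $b$. We now fix $b=b(d)$ so large that $\delta=k^{1-b}$ satisfies $k^{C_d}\delta\le k^{-3}$ for every such exponent in this section.

Next we transfer the graph to $\Omega$. For each $x$, order the nonzero terms of $\Theta(x)$ by the distance $\|x-x_i\|$, and divide $[0,1]$ into intervals proportional to them. Let $\iota(\xi)$ be the index whose interval contains $\zeta$. With $i=\iota(\xi)$ and $j=\iota(\xi')$, set
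\[
\begin{array}{lll}
\mathsf a(\xi)=\Theta(x),&\mathsf a_0(\xi)=q(x),&\omega(\xi)=q(x),\\[3pt]
\mathsf a(\xi,\xi')=\dfrac{\ell^d\,\Theta(x)\Theta(x')p_n(i,j)}{2U_iU_j},\quad&
\mathsf a_0(\xi,\xi')=\dfrac{\ell^d}2\nu(x)\nu(x')\tilde H_{\ell^2}(x,x'),\quad&\omega(\xi,\xi')=\nu(x)p(x).
\end{array}
\]
We compute $\mathsf a(e)$ from the samples within distance $r=k^2nh$ of $x$, and set it to $0$ if it is undefined. On regular configurations this restriction has no effect. Fix a smooth $\psi$ with bounded derivatives, $|\psi|\le2$, and $\psi(t)=t$ on $[-1,1]$. Define
\[
v=\delta\omega\,\psi\Big(\frac{\mathsf a-\mathsf a_0}{\delta\omega}\Big),\qquad\A=\A_0+\dd^*v\,\dd.
\]
For every configuration, $|v|\le C\delta$, so $(1-k^{-1})\A_0\le\A\le(1+k^{-1})\A_0$. Also $v(e)$ depends only on the samples in $\B(x,r)$. By Proposition \ref{prop:llt}, w.o.p.\ $v=\mathsf a-\mathsf a_0$ on all of $\mathsf E$. On pairs longer than $c\ell_*$, $v$ is w.o.p.\ negligible. Changing the cut-offs $\ell_*$ and $r$ by constant factors therefore has a negligible effect on the moments of $v$, and we do so freely.

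\begin{lemma}\label{lem:red}
Let $\mathcal Iu=u\circ\iota$ and $\hat L=L_N/(k\kappa)$. W.o.p.\ there is a weight $\Theta^*=\Theta(1+O(\ell^2))$ on $\Omega$ for which $\mathcal I$ is an isometry from $\|\cdot\|_N$ into $L^2(\Theta^*)$, and
\[
\|\A^{-1}\Theta^*-\mathcal I(1+\hat L)^{-1}\mathcal I^*\|\le C\ell^2.
\]
\end{lemma}

\begin{proof}
The set $\M\cap\B(x_i,R_i')$ has volume $v_dR_i'^d(1+O(\ell^2))$. So we can rescale $\Theta$ on $\{\iota=i\}$ by a factor $1+O(\ell^2)$ to give this set mass exactly $m_i/N$. This defines $\Theta^*$.

Since $e^{-\ell^2\mathcal H}1=1-\ell^2U+O(\ell^4)$, we have $\langle F,\A_0F\rangle=\int\mathsf a_0(\dd F)^2de+O(\ell^2\|F\|^2)$. Hence, up to a factor $1+O(\ell^2)$, the form of $\A$ equals $\int\mathsf a(\dd F)^2$ with $\Theta^*$ in place of $\Theta$ and all pairs included. On $L^2(\Theta^*)$, this last form is a direct sum. On the range of $\mathcal I$ it is the form of $1+L'$, where $\langle u,L'u\rangle_N=\ell^{-2}\langle u,(I-P^n)u\rangle_\nu$. On the orthogonal complement it is multiplication by $1+\ell^{-2}/U_\iota$, whose inverse is $O(\ell^2)$.

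By \eqref{eq:walk}, $\langle u,\hat Lu\rangle_N=n\ell^{-2}\langle u,(I-P)u\rangle_\nu$. For $t\in[0,1]$ and $y=n(1-t)$ we have $y/(1+y)\le1-t^n\le y$. Applying this to $P$ gives
\[
\langle u,\hat Lu\rangle_N\ge\langle u,L'u\rangle_N\ge\min_{u'}\big\{\langle u',\hat Lu'\rangle_N+\ell^{-2}\|u-u'\|_\nu^2\big\}.
\]
As $\|\cdot\|_\nu\asymp\|\cdot\|_N$, this means $\hat L\ge L'\ge\hat L(1+C\ell^2\hat L)^{-1}$. Therefore $0\le(1+L')^{-1}-(1+\hat L)^{-1}\le C\ell^2$.
\end{proof}

\subsection{The Averaged Operator}\label{sec:avg}

Let $\varphi$ be deterministic, $w=\A^{-1}\varphi$, $\bar w=\E w$, and $Q=I-\E$. Applying $Q$ to $\dd w=\dd G\varphi-Kv\,\dd w$ gives $\dd w=\sum_{j\ge0}(-KQv)^j\dd\bar w$. Thus
\begin{equation}\label{eq:Sigma}
\E[v\,\dd w]=\Sigma\,\dd\bar w,\qquad\E\A^{-1}=(\A_0+\dd^*\Sigma\dd)^{-1},\qquad\Sigma=\sum_{j\ge1}\E\big[v(-KQv)^{j-1}\big].
\end{equation}
The series converge by the choice of $\delta$, and $\Sigma$ is symmetric. Explicitly,
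\begin{equation}\label{eq:chain}
\Sigma\Phi(e_1)=\sum_{j\ge1}(-1)^{j-1}\int\mathfrak m(e_1,\dots,e_j)\,K(e_1,de_2)\cdots K(e_{j-1},de_j)\,\Phi(e_j),
\end{equation}
where $\mathfrak m=\E[v(e_1)Qv(e_2)\cdots Qv(e_j)]$ is a signed sum of $2^{j-1}$ products of moments. For functions $f_0,f_1$ on $\M$, let $[f_0,f_1]$ be the function on $\mathsf E$ that equals $f_0$ on points and $\dd f_1$ on pairs.

\begin{proposition}\label{prop:Sigma}
There are numbers $\sigma_0,\sigma_1=O(1/k)$ and a function $\eta(t,\zeta,\zeta')$, depending only on $k$ and the graph type, with the following properties. We have $t\eta\lesssim1$, $\eta$ is supported in $t\lesssim1$, and $\sigma_1=\frac1d\int\eta(|z|,\zeta,\zeta')|z|^2dz\,d\zeta\,d\zeta'$, where $z\in\R^d$. Define
\[
\eta_*(\xi)=\sigma_0q(x),\qquad\eta_*(\xi,\xi')=\nu(x)p(x)\,\eta\big(p(x)^{1/d}d_\M(x,x')/\ell,\zeta,\zeta'\big).
\]
Then $\E v(\xi)=\sigma_0q(x)+O_*(h^2)$. For smooth $f_0,f_1,g_0,g_1$ and $\Phi=[f_0,f_1]$,
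\begin{align}
\|\Sigma\Phi-\eta_*\Phi\|_{L^2(\mathsf E)}&\lesssim h,\label{eq:first}\\
\langle[g_0,g_1],\Sigma\Phi\rangle&=\sigma_0\int qf_0g_0+\sigma_1\int p_\alpha\nabla f_1\cdot\nabla g_1+O_*(h^2).\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
\underline{Step 1: irreducible chains.} Call $(e_1,\dots,e_j)$ reducible if, for some $a<j$, the edges $e_1,\dots,e_a$ are all farther than $4r$ from $e_{a+1},\dots,e_j$. In that case $Qv(e_{a+1})\cdots Qv(e_j)$ is centered and independent of $v(e_1),\dots,v(e_a)$. Multiplying it by these factors keeps it centered, so $\mathfrak m=0$.

Let the spread of a chain be $r+\max_a|e_a-e_1|$. We claim that, for fixed $e_1$ and $\varrho\le e^k\ell$,
\begin{equation}\label{eq:irr}
\sum_j(C\delta)^j\int{\bf 1}\{\text{irreducible, spread in }[\varrho,2\varrho]\}\,\bar K(e_1,de_2)\cdots\bar K(e_{j-1},de_j)\lesssim(h/\varrho)^d.
\end{equation}
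Each factor $\bar K$ integrates to at most $k^{C_d}$, which suffices for the terms with $\varrho\le Cjr$. Otherwise some step $(e_a,e_{a+1})$ has length at least $c\varrho/j$, and its kernel is $O_*((j/\varrho)^d)$. By irreducibility there are $a'\le a<a''$ with $|e_{a'}-e_{a''}|\le4r$. Delete the long step, and integrate over the tree obtained by linking $e_{a'}$ to $e_{a''}$. The new link costs $O_*(h^d)$. Each remaining step costs $k^{C_d}$, by the symmetry of $\bar K$. There are at most $j^3$ choices of $(a,a',a'')$, so \eqref{eq:irr} follows.

Summing over dyadic $\varrho$ and using $d\ge2$, we draw two conclusions. Chains with spread above $t_0$ contribute $O_*(h^2)$ to \eqref{eq:chain}. An error that is bounded by $O_*(\varrho^i)$ times the integrand of \eqref{eq:irr} contributes $O_*(h^i)$, for $i=1,2$.

\underline{Step 2: interpolation.} Use normal coordinates at the first endpoint $x$ of $e_1$, and consider chains with spread $\varrho\le t_0$. Write $\tilde d(u,u')^2=\mathsf g(u,u')[z,z]$, where $z=u-u'$, $\mathsf g$ is smooth and $\mathsf g(0,0)=p(x)^{2/d}I$. For $s\in[-1,1]$ let
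\[
\tilde H^s_\tau(u,u')=\tau^{-d/2}e^{-\mathsf g(su,su')[z,z]/4\tau}A(s^2\tau,su,su'),\qquad\Gamma^s=\ell^2\sum_{1\le a\le\ell^{-2}}\tilde H^s_{a\ell^2}.
\]
For $i,i'\le2$, differentiation gives $|\partial_s^i\nabla^{i'}\tilde H^s_\tau|\le C(\varrho+\sqrt\tau)^i\tau^{-(d+i')/2}e^{-c|z|^2/\tau}$. Summing over $\tau=a\ell^2$,
\begin{equation}\label{eq:Gs}
|\partial_s^i\nabla^{i'}\Gamma^s|\le Ck\,\varrho^{\min(2,\,i+2-i')}(\ell+|z|)^{-d}.
\end{equation}
The factor $k$ covers a logarithm when $d=2$.

Define $K^s$ from $K$ by replacing $\Gamma,\nu(u),J(u)$ with $\Gamma^s,\nu(su),J(su)$, and multiplying by $s$ for each of $e,e'$ that is a point. If $i'$ of the two edges are pairs, the non-local part of $K^s$ is $s^{2-i'}$ times a difference quotient of $\Gamma^s$ of order $i'$. In the local part, each point edge contributes a coefficient $s\ell$. Moreover $\Gamma-\Gamma^1$ is bounded in $C^2$, and $1\le C\varrho^2(\ell+|z|)^{-d}$. With \eqref{eq:Gs}, and after enlarging $C_d$,
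\[
|\partial_s^iK^s|\le\varrho^i\bar K\quad(i\le2),\qquad|K-K^1|\le\varrho^2\bar K.
\]

Define $v^s$ like $v$, but compute $\mathsf a$ from coordinate distances, and replace $\tilde H,\nu(u),p(u),q(u)$ with $\tilde H^s,\nu(su),p(su),q(su)$. Then $\partial_s^iv^s\lesssim\varrho^i$. Let $\mathfrak m^s$ be formed from $v^s$ under $\mathbb P_s$. It vanishes on reducible chains, and it involves only the samples in $j$ balls of radius $r$. Lemma \ref{lem:flat}(i) therefore gives
\[
\partial_s^i\mathfrak m^s\lesssim(C\delta)^j\varrho^i\qquad(i\le2).
\]
By Lemma \ref{lem:flat}(ii), outside an event of probability $O_*(\varrho^2)$, the change of distance alters $\iota$ only on a set of labels of measure $O_*(\varrho^2)$. For the other labels it alters $\mathsf a(e)$ by $O_*(\varrho^2)$. Hence the integral of $|\mathfrak m-\mathfrak m^1|$ over the labels is $O_*((C\delta)^j\varrho^2)$.

Finally, let $\Phi^s$ equal $f_0(su)$ on points and $(f_1(su')-f_1(su))/(s\ell)$ on pairs. Then $\partial_s^i\Phi^s\lesssim\varrho^i$. Let $T^s(e_1)$ be the right side of \eqref{eq:chain} with $\mathfrak m^s,K^s,\Phi^s$, restricted to spread at most $t_0$. By Step 1,
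\begin{equation}\label{eq:T}
\partial_s^iT^s\lesssim h^i\quad(i\le2),\qquad\int|\Sigma\Phi-T^1|(e_1)\,d\zeta\,d\zeta'\lesssim h^2.
\end{equation}

\underline{Step 3: the value at $s=0$.} Since $K^0$ vanishes on points, a point $e_1$ gives only $T^0=f_0(x)\E_0v^0$. By dilation, $\E_0v^0=\sigma_0q(x)$ up to a negligible error, where $\sigma_0$ is the value for $p(x)=1$.

If $e_1=((0,\zeta),(u,\zeta'))$ is a pair, all edges of the chain are pairs. Extend the sum defining $K^0$ to all $a\ge1$, which changes it by at most $\varrho^2\bar K$. Also allow all spreads up to $e^k\ell$. By Step 1 these changes cost $O_*(h^2)$, and in units of $h$ the result no longer involves $N$. It is linear in $\nabla f_1(x)$, and invariant under simultaneous orthogonal maps of $\nabla f_1(x)$ and $u$. So for $p(x)=1$ it has the form $\eta(|u|/\ell,\zeta,\zeta')\nabla f_1(x)\cdot u/\ell$. This defines $\eta$. The bounds on $v$ and $\bar K$ give $|t\eta|\le k^{C_d}\delta$, and hence $\sigma_1=O(1/k)$.

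For general $p(x)$, dilate by $p(x)^{1/d}$. Each $v^0$ acquires a factor $\nu(x)p(x)$ and each $K^0$ the inverse factor. Thus
\[
T^0(e_1)=\eta_*(e_1)\,\nabla f_1(x)\cdot u/\ell+O_*(h^2).
\]
Now \eqref{eq:first} follows from \eqref{eq:T}, because a function that is $O_*(1)$ and has $L^1$ norm $O_*(h^2)$ has $L^2$ norm $O_*(h)$.

\underline{Step 4: reflection.} Let $\epsilon(e)=1$ on points and $-1$ on pairs. Replace $s$ by $-s$ and all coordinates $u$ by $-u$. Then $\mathfrak m^s$ is unchanged, $K^s(e,de')$ is multiplied by $\epsilon(e)\epsilon(e')$, and $\Phi^s(e)$ by $\epsilon(e)$. So $T^s(e_1)$ is multiplied by $\epsilon(e_1)$.

Integrate $[g_0,g_1]^s\,T^s$ over the edges $e_1$ based at $x$, with Jacobian $J(su)$. The result is even in $s$, and its second derivative is $O_*(h^2)$ by \eqref{eq:T}. Its values at $1$ and $0$ therefore differ by $O_*(h^2)$. By Step 3 and $\nu p^{-2/d}=p_\alpha$, the value at $0$ is $\sigma_0qf_0g_0+\sigma_1p_\alpha\nabla f_1\cdot\nabla g_1+O_*(h^2)$. Integrating in $x$ proves \eqref{eq:second}. The chain consisting of one point gives the claim on $\E v(\xi)$.
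\end{proof}

Set $\varepsilon=h^2+N^{-1/2}$, $\bar q=(1+\sigma_0)q$, and $\A_\infty f=-(1+\sigma_1)\dv(p_\alpha\nabla f)+\bar qf$.

\begin{proposition}\label{prop:res}
Let $f,g$ be smooth and $w_f=\A^{-1}\A_\infty f$. Then w.o.p.
\[
\|w_f-f\|+\|(\Theta-\bar q)f\|_G\lesssim h,\qquad
|\langle w_f-f,g\rangle|+|\langle w_f-f,\Theta g\rangle|+|\langle\Theta-\bar q,g\rangle|\lesssim\varepsilon.
\]
\end{proposition}

\begin{proof}
We may replace $\Theta$ by $q+v$, since they agree w.o.p.

\underline{The residual.} Let $r_f=(\A_0+\dd^*\Sigma\dd-\A_\infty)f$. We have $\A_0f=\nu\mathcal Hf+O(\ell^2)$, so \eqref{eq:second} gives $\langle r_f,g\rangle\lesssim h^2$. We claim that $\|r_f\|_G\lesssim h$. Since $\|\dd^*\Psi\|_G\lesssim\|\Psi\|$, by \eqref{eq:first} we may replace $\Sigma$ with $\eta_*$. The points contribute $\sigma_0qf$ to $\dd^*(\eta_*\dd f)$, and the pairs contribute
\[
F(\xi)=\ell^{-d-2}\int\big(\eta_*(\xi,\xi')+\eta_*(\xi',\xi)\big)\big(f(x)-f(x')\big)\,d\xi'.
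\]
In the two terms substitute $z=p(x)^{1/d}\exp_x^{-1}(x')/\ell$ and $z=p(x')^{1/d}\exp_x^{-1}(x')/\ell$ respectively. Each term becomes the integral of a radial function of $z$ against $\ell^{-2}$ times a smooth function of $\ell z$ that vanishes at $0$. In the Taylor expansion the linear term integrates to zero. Hence $F\lesssim1$ and $\mathsf AF=\sigma_1\mathcal Tf+O_*(h)$, for a differential operator $\mathcal T$ independent of $\eta$ and $\ell$. Testing against a smooth function and letting $\ell\to0$ with $\eta$ fixed shows $\mathcal T=-\dv(p_\alpha\nabla\cdot)$. Finally $\Gamma(F-\mathsf AF)=0$, so $\|F-\mathsf AF\|_G\lesssim h$. This proves the claim.

\underline{The means.} Let $\bar G=\E\A^{-1}$, so that $G/2\le\bar G\le2G$. By \eqref{eq:Sigma}, $\bar w_f-f=-\bar Gr_f$. Hence $\|\dd(\bar w_f-f)\|\lesssim h$, and
\[
\langle\bar w_f-f,\A_\infty g\rangle=-\langle r_f,\bar w_g\rangle=-\langle r_f,g\rangle+\langle r_f,\bar Gr_g\rangle\lesssim h^2.
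\]
By elliptic regularity, $\langle\bar w_f-f,g\rangle\lesssim h^2$ for every smooth $g$. Next, by \eqref{eq:Sigma}, the symmetry of $\Sigma$ and Proposition \ref{prop:Sigma},
\[
\E\langle vw_f,g\rangle=\langle[g,0],\Sigma\dd f\rangle+\langle\Sigma[g,0],\dd(\bar w_f-f)\rangle=\sigma_0\langle qf,g\rangle+\sigma_0\langle qg,\bar w_f-f\rangle+O_*(h^2).
\]
Together with $\E v=\sigma_0q+O_*(h^2)$ on points, this shows that the three scalars in the statement have means $O_*(h^2)$. The two vectors have means of norm $O_*(h)$.

\underline{The fluctuations.} For every configuration, $\dd w_f=(I+Kv)^{-1}K[\A_\infty f,0]$ is $O_*(1)$ in $L^\infty$. Resampling one cell changes $v$ to $v'$ only on a set of measure $O_*(h^d)$. It changes $w_f$ by $-G\dd^*\Psi$, where
\[
\Psi=(I+v'K)^{-1}(v'-v)\,\dd w_f,\qquad\|\Psi\|_{L^1}\lesssim h^d,\qquad\|\Psi\|_{L^2}\lesssim h^{d/2}.
\]
So the three scalars change by $O_*(h^d)$. By \eqref{eq:Gam}, $w_f$ changes in $L^2$ by $O_*(h\|\Psi\|_{L^2}+h^{1-d/2}\|\Psi\|_{L^1})=O_*(h^{1+d/2})$. The change of $vf$ in $\|\cdot\|_G$ obeys the same bound.

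There are $O(h^{-d})$ cells, so McDiarmid's inequality bounds the scalar fluctuations by $O_*(h^{d/2})=O_*(N^{-1/2})$. For each vector $Z$, the Efron--Stein inequality gives $\E\|Z-\E Z\|^2\lesssim h^2$, and we apply McDiarmid's inequality to $\|Z-\E Z\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eig}}

Work in $L^2(\Theta)$, where $\mathcal S=\Theta^{-1}\A$ is self-adjoint. We have $\A^{-1}=G+o(1)$, $G=\mathcal H^{-1}\nu^{-1}\mathsf A+O(\ell^2)$ and $\Theta=q+o(1)$. Thus $\mathcal S^{-1}\to(1+\mathcal L)^{-1}\mathsf A$ in norm. So the eigenvalues of $\mathcal S$ with indices $\{j:\lambda_j=\lambda_l\}$ tend to $1+\lambda_l$ and stay separated from the rest of the spectrum. Let $\Pi$ be their spectral projection.

Let $\mathcal Lf=\lambda_lf$ and $\mu=1+\frac{1+\sigma_1}{1+\sigma_0}\lambda_l$. Then $\A_\infty f=\mu\bar qf$, so
\[
\Theta(\mathcal S-\mu)w_f=\mu\big((\bar q-\Theta)f-\Theta(w_f-f)\big).
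\]
For any eigenfunction $g$, write $w_g=g+(w_g-g)$ and apply Proposition \ref{prop:res}. This gives
\begin{equation}\label{eq:quasi}
\|\mathcal S^{-1/2}(\mathcal S-\mu)w_f\|_\Theta\lesssim h,\qquad\langle(\mathcal S-\mu)w_f,w_g\rangle_\Theta\lesssim\varepsilon.
\end{equation}
The first bound and the spectral gap imply
\begin{equation}\label{eq:proj}
\|\mathcal S^{1/2}(I-\Pi)w_f\|_\Theta\lesssim h.
\end{equation}
Let $f,g$ range over an orthonormal basis of the eigenspace. The vectors $\Pi w_f$ form a basis of the range of $\Pi$ with Gram matrix $I+o(1)$. By \eqref{eq:quasi} and \eqref{eq:proj}, $\langle(\mathcal S-\mu)\Pi w_f,\Pi w_g\rangle_\Theta\lesssim\varepsilon$. Hence all eigenvalues in the group equal $\mu+O_*(\varepsilon)$.

By Lemma \ref{lem:red}, these eigenvalues and $\Pi$ agree with those of $1+\hat L$, transported by $\mathcal I$, up to $O_*(h^2)$. Undoing the normalization of the masses, the eigenvalue bound holds with
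\[
c_k=\frac{k\kappa(1+\sigma_1)}{\bar m(1+\sigma_0)}.
\]
The eigenvector bound follows from $\|\Pi w_f-f\|\lesssim h$ and $|f(x_{\iota(\xi)})-f(x)|\lesssim h$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

(i) The spectrum of $\mathcal L$ is a multiple of $0,1,1,4,4,9,\dots$. Take $f=e^{i\theta}$, extending everything complex linearly. Let $u$ be the projection of $\mathcal I^*w_f$ onto the second and third eigenvectors of $L_N$. Then $\mathcal Iu=\Pi w_f+O_*(h^2)$, so $\|\mathcal Iu-f\|\lesssim h$. We claim that
\begin{equation}\label{eq:weak}
\langle\mathcal Iu-f,g\rangle_\Theta\lesssim\varepsilon\qquad\text{for }g=e^{ij\theta},\ |j|\le4.
\end{equation}
Let $\Pi_g$ and $\mu_g$ be the projection and the number associated with $g$. By Proposition \ref{prop:res} and \eqref{eq:proj}, it suffices to bound $\langle(I-\Pi)w_f,\Pi_gw_g\rangle_\Theta$. This is zero if $\Pi_g=\Pi$. Otherwise $|\mu_g-\mu|\ge c$, and \eqref{eq:quasi} and \eqref{eq:proj} give
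\[
(\mu_g-\mu)\langle w_f,\Pi_gw_g\rangle_\Theta=\langle(\mathcal S-\mu)w_f,\Pi_gw_g\rangle_\Theta+O_*(\varepsilon)\lesssim\varepsilon.
\]
This proves \eqref{eq:weak}.

Let $F=u^2/|u|$, with $F_i=0$ where $u_i=0$. The nearly orthogonal vectors $1,u,\bar u$ span the first three eigenvectors. Their inner products with $F$ are integrals of $\Theta^*\phi(\mathcal Iu)$, where $\phi(z)$ is $z^2/|z|$, $z|z|$ or $z^3/|z|$. Each $\phi$ equals its linearization at $e^{i\theta}$ up to $O(|z-e^{i\theta}|^2)$, for all $z$. The constant terms integrate to $O_*(\varepsilon)$ by Proposition \ref{prop:res}, and the linear terms by \eqref{eq:weak}. As $\|F\|_N=\|u\|_N\asymp1$, we get
\[
\lambda_{N,4}\le(1+O_*(\varepsilon^2))\,E_N(F)/\|u\|_N^2.
\]

Write $u_i=r_ie^{i\vartheta_i}$ and $t_{ij}=|e^{i\vartheta_i}-e^{i\vartheta_j}|^2$. Then
\[
|u_i-u_j|^2=(r_i-r_j)^2+r_ir_jt_{ij},\qquad|F_i-F_j|^2=(r_i-r_j)^2+r_ir_jt_{ij}(4-t_{ij}).
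\]
By \eqref{eq:reg}, $\sum W_{ij}r_ir_j\le CNk$. So Cauchy--Schwarz gives
\[
4E_N(u)-E_N(F)=3E_N(|u|)+\frac{\sum W_{ij}r_ir_jt_{ij}^2}{2Nkh^2}\ge3E_N(|u|)+ch^2\big(E_N(u)-E_N(|u|)\big)^2\ge c'h^2E_N(u)^2.
\]
The Poincar\'e inequality \eqref{eq:poin}, applied on all of $\M$, gives $\lambda_{N,2}\ge c$. Also $\lambda_{N,3}/\lambda_{N,2}\to1$ by Theorem \ref{thm:eig}, and $E_N(u)/\|u\|_N^2$ lies between these two eigenvalues. Therefore $\lambda_{N,4}/\lambda_{N,3}\le4-ch^2+O_*(\varepsilon^2)$. For $d\ge3$ and $c_0$ small, the last term is $o(h^2)$.

(ii) Under $p_t$, the Rayleigh quotients of $\cos\theta$ and $\sin\theta$ are $1\mp t+O(t^2)$, and the cross terms vanish. First-order perturbation theory gives $\lambda_3/\lambda_2=1+2|t|+O(t^2)$. The laws of $N$ samples under $p_0$ and $p_{N^{-1/2}}$ have bounded Kullback--Leibler divergence. The claim follows from Le Cam's two-point lemma. \qed

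\section{Discussion}

The results determine the exponent of convergence for sparse kNN graphs, but several questions remain. Theorem \ref{thm:eig} loses a power of $k$, so it is sharp only for $k=N^{o(1)}$. For smooth kernels we expect the eigenvalue error $(k/N)^{2/d}+N^{-1/2}$ for all $k$, and we have proved this only for the Dirichlet form. The spectral theorem does not cover $d=1$. We do not claim that the eigenvector rate is optimal over all choices of $k$; for $d>4$ it is weaker than the fixed-bandwidth rate of \cite{GLV}. We also do not improve the point-wise rate of \cite{CTW}.

\appendix
\section{Proof of Proposition \ref{prop:llt}}\label{app}

We use two published inequalities. The first is the Carne--Varopoulos bound \cite{Ca}: a reversible Markov matrix satisfies $(P^a)_{ij}\le2\sqrt{\nu_j/\nu_i}\,e^{-\mathrm{dist}(i,j)^2/2a}$, where dist is the graph distance. The second is due to Maurer \cite{Ma}. Let $Y$ be a bounded function of independent variables, and $Y^{(z)}$ its supremum over the $z$-th variable. If $\sum_z(Y^{(z)}-Y)^2\le V$ everywhere, then
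\begin{equation}\label{eq:maurer}
\mathbb P\big(|Y-\E Y|>t\sqrt V\big)\le2e^{-t^2/(2+2t/3)}.
\end{equation}

Condition on the cell event. We prove the estimates near a fixed $y\in\M$, and then take a union bound over an $h$-net. By dilation we may assume $p(y)=1$. Measure lengths in units of $h$ and multiply $\nu_i$ by $h^{-d}$, so that $\nu_i\asymp1/k$. Norms are those of $\ell^2(\nu)$, and cubes refer to normal coordinates at $y$. We choose $B$ as a large power of $k$, and then $L$ as a large power of $B$. Set
\[
\D_S(u)=k^{-2}\sum_{x_i,x_j\in S}W_{ij}(u_i-u_j)^2,\qquad\D=\D_\M,\qquad\text{so that}\quad\langle u,(I-P)u\rangle=\D(u)/2k.
\]

\noindent\underline{Step 1: deterministic bounds.} By regularity and \eqref{eq:reg}, adjacent cubes of a small fixed side contain $\asymp k$ samples each, and are completely joined by edges of weight at least $c$. Apply the lattice Poincar\'e inequality to the averages over these cubes. For a ball, a cube, or an annulus of fixed shape (here $d\ge2$ is used) of size $t\ge k$, we get
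\begin{equation}\label{eq:poin}
\min_{c}\|u-c\|_S^2\le Ct^2\D_{S^+}(u),
\end{equation}
where $S^+$ is a neighborhood of $S$ of bounded width. Covering $\M$ by balls gives $\|u\|^2\le Ct^2\D(u)+Ct^{-d}\|u\|_1^2$.

Let $u_a=p_a(i,\cdot)$. The spectral theorem gives $\D(u_{2a})\le Ck\|u_a\|^2/a$. For $a\ge Ck^3$, take $t^2=ca/k$ to obtain $\|u_{2a}\|^2\le2^{-d}\|u_a\|^2+C(k/a)^{d/2}$. Iterate this, starting from $\|u_a\|^2\le Ck$. Together with the Carne--Varopoulos bound, for $1\le a\lesssim1$,
\begin{equation}\label{eq:nash}
p_a(i,j)\le k^{C_d}a^{-d/2},\qquad\D(u_a)\le k^{C_d}a^{-d/2-1},\qquad p_a(i,j)\le Ck\,e^{-c\|x_i-x_j\|^2/(ka)}.
\end{equation}
The last bound proves the claim about distant pairs.

\medskip\noindent\underline{Step 2: masses.} Let $S$ be a ball or cube near $y$ of size $1\le t\lesssim1$. By Lemma \ref{lem:flat}, the means of $k^{-1}\#\{i:x_i\in S\}$ and $k^{-1}\sum_{x_i\in S}m_i$ are $|S|+O_*(h)$. By McDiarmid's inequality, both sums are w.o.p.\ $|S|+O(k^{C_d}t^{d/2})$. A fine net and monotonicity make this uniform in $S$. Hence $kv_dR_i'^d/B$, $U_i$ and $\Theta$ all equal $1+O(k^{C_d}B^{-1/2})$ near $y$.

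\medskip\noindent\underline{Step 3: concentration of the resolvent.} Let $R=(I+L^2(I-P))^{-1}$, which is a Markov matrix. Let $|f|\le1$ be supported on two cubes of side at most $L$, and put $u=Rf$. Then
\[
|u|\le1,\qquad|(I-P)u|\le2L^{-2},\qquad\|u\|^2\le CL^d,\qquad\D(u)\le CkL^{d-2}.
\]
Take concentric balls $\B_t$ with any center and $k\le t\le L$. Let $\chi$ be a $C/t$-Lipschitz cut-off that is $1$ on $\B_{2t}$ and $0$ outside $\B_{3t}$. For $w=u-c$ with $|c|\le1$,
\[
\D(\chi w)=2k\langle\chi^2w,(I-P)u\rangle+k^{-2}\sum W_{ij}w_iw_j(\chi_i-\chi_j)^2.
\]
Bound the last sum by \eqref{eq:reg}, and then by \eqref{eq:poin} on an annulus. This gives
\[
\D_{\B_t}(u)\le C\big(\D_{\B_{4t}}(u)-\D_{\B_t}(u)\big)+Ckt^dL^{-2}.
\]
The first constant is invariant under dilation, so it depends only on the graph type. Add $C\D_{\B_t}(u)$ to both sides and iterate (Widman's hole-filling argument). We obtain $\gamma\in(0,1)$, depending only on the graph type, with
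\begin{equation}\label{eq:hole}
\D_{\B_t}(u)\le Ck\,(t/L)^\gamma L^{d-2}.
\end{equation}

Now consider
\[
Y=\|f\|^2-\langle f,Rf\rangle=\min_{u'}\{L^2\langle u',(I-P)u'\rangle+\|u'-f\|^2\}.
\]
Resampling the cell $z$ changes weights and masses only within distance $CB$ of it. As a competitor for the new configuration, keep $u$ on the old samples, and give the new samples the value of $u$ at one old sample of the cell. Let $\B_z$ be the ball of radius $B^2$ around the cell. By \eqref{eq:poin},
\[
0\le Y^{(z)}-Y\le B^{C_d}\big(L^2\D_{\B_z}(u)+\max_{\B_z}(u^2+f^2)\big).
\]
The right side is at most $B^{C_d}L^{d-\gamma}$ by \eqref{eq:hole}, and its sum over $z$ is at most $B^{C_d}L^d$. So \eqref{eq:maurer} applies with $V=B^{C_d}L^{2d-\gamma}$. By polarization, for cubes $S,S'$ of side at most $L$, w.o.p.\ $\langle{\bf 1}_S,R{\bf 1}_{S'}\rangle$ is within $B^{C_d}L^{d-\gamma/2}$ of its mean.

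\medskip\noindent\underline{Step 4: comparison with a convolution.} We have $R=\sum_aL^{2a}(1+L^2)^{-a-1}P^a$. Truncating at $a\le kL^2$ makes a negligible error and gives a local matrix $R'$. In the flat model, define a probability measure $\pi$ and a number $\bar\nu$ by
\[
\bar\nu\int\phi\,d\pi=\E\sum_{x_i\in[0,1]^d}\nu_i\sum_jR'_{ij}\,\phi(x_j-x_i).
\]
We omit those $i$ for which the configuration is not regular in $\B(x_i,k^3L^2)$. The measure $\pi$ is invariant under orthogonal maps. Define $\kappa$ by $\int|z|^2d\pi=2d\kappa L^2$.

The tail bound in \eqref{eq:nash} gives $\kappa\le k^2$ and $\int|z|^3d\pi\le k^{C_d}L^3$. It also shows that $\pi$ has negligible mass outside $\B(0,k^2L)$. The terms with $a\ge L^2$ carry a fixed fraction of the weight of $R'$, so the first bound in \eqref{eq:nash} gives $\kappa\ge k^{-C_d}$.

Divide a window $\mathcal W=\B(y,B^{C_d}L)$ into cubes of side $L_1=L^{1-\gamma'}$, where $\gamma'=\gamma/(4d+2)$. By Lemma \ref{lem:flat}, the means on $\M$ and in the flat model differ by $O_*(h)$. With Step 3 and McDiarmid's inequality, w.o.p.\ all these cubes satisfy
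\[
\langle{\bf 1}_S,R{\bf 1}_{S'}\rangle=\bar\nu\int_S\pi*{\bf 1}_{S'}+O(B^{C_d}L^{d-\gamma/2}),\qquad\sum_{x_i\in S}\nu_i=\bar\nu|S|+O(B^{C_d}L^{d-\gamma/2}).
\]
Comparing with Step 2 shows $\bar\nu=1+O(k^{C_d}B^{-1/2})$.

Suppose $|f|\le1$, $|\nabla f|\le1/L$, and $f$ is negligible outside the inner half of $\mathcal W$. Replace $f$ by a constant on each cube. The average of $Rf$ over a cube then differs from the values of $\pi*f$ there by at most $CL_1/L+B^{C_d}(L/L_1)^{2d}L^{-\gamma/2}\le B^{C_d}L^{-\gamma'}$. Also $\D(Rf)\le B^{C_d}L^{d-2}$, so \eqref{eq:poin} controls the oscillation of $Rf$ inside the cubes. Altogether,
\begin{equation}\label{eq:conv}
\|Rf-\pi*f\|\le B^{C_d}L^{d/2-\gamma'}.
\end{equation}

\medskip\noindent\underline{Step 5: conclusion.} Set
\[
m=B^{8d+12}L^2,\qquad n=B^2m,\qquad j=(n-2m)/L^2,\qquad t=B^{3d+5}L.
\]
For samples $x_i,x_{i'}$ within $Ck^2\sqrt n$ of $y$, write $p_n(i,i')=\langle\varphi,P^{n-2m}\varphi'\rangle$, where $\varphi=p_m(i,\cdot)$ and $\varphi'=p_m(i',\cdot)$. By \eqref{eq:nash}, both have norm at most $k^{C_d}m^{-d/4}$.

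Let $f\ge0$ be obtained by gluing the local averages of $\varphi'$ with a smooth partition of unity at scale $t$. By \eqref{eq:poin} and \eqref{eq:nash},
\[
\|f-\varphi'\|\le k^{C_d}B^{-d-1}m^{-d/4},\qquad|\nabla^af|\le k^{C_d}m^{-d/2}t^{-a}\quad(a\le3).
\]
The function $f$ is negligible outside $\B(x_{i'},k\sqrt m)$ enlarged by a constant factor. Since $\langle\varphi',1\rangle=1$, the cube masses in Step 4 give $\int f=1+O(k^{C_d}B^{-1/2})$.

We now make four replacements in $\langle\varphi,P^{n-2m}\varphi'\rangle$. Each costs at most $k^{C_d}B^{-d-1}m^{-d/2}=k^{C_d}B^{-1}n^{-d/2}$.
\begin{enumerate}
\item Replace $\varphi'$ by $f$.
\item Replace $P^{jL^2}$ by $R^j$. The spectral theorem gives $\|P^{jL^2}-R^j\|\le C/j$.
\item Replace $R^jf$ by $\pi^{*j}*f$. Apply \eqref{eq:conv} to suitable multiples of $\pi^{*a}*f$, $a<j$, and sum. The cost is $B^{C_d}L^{-d-\gamma'}$, which is small enough when $L$ is a large power of $B$.
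\item Replace $\pi^{*j}$ by the centered Gaussian density $\mathsf G$ with covariance $2\kappa jL^2I$. Exchanging one factor at a time, as in Lindeberg's argument, the uniform error is at most $k^{C_d}jL^3\|\nabla^3f\|_\infty$.
\end{enumerate}
Finally, $|\nabla\mathsf G|\le k^{C_d}n^{-(d+1)/2}$, while $\varphi$ and $f$ are concentrated within $Ck\sqrt n/B$ of $x_i$ and $x_{i'}$. Hence
\[
p_n(i,i')=(4\pi\kappa n)^{-d/2}e^{-\|x_i-x_{i'}\|^2/4\kappa n}+O\big(k^{C_d}B^{-1/2}n^{-d/2}\big).
\]
Choosing $B$ as a large enough power of $k$, in terms of $b$ and $d$, completes the proof. \qed

\end{document}
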